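\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathbb A}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calU}{\mathcal U}
\newcommand{\calX}{\mathcal X}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\hh}{\hat h}

\begin{document}

\title[Bounded height and relative Mordell--Lang]{Bounded height and relative Mordell--Lang\\ in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calA\to S$ be an abelian scheme without fixed part over a curve over a number field, let $\calX\subseteq\calA$ be closed, and let $\Lambda$ be a finitely generated group of sections. Assuming a weak form of Vojta's conjecture that is uniform in the degree, we prove that the multisections in the division hull of $\Lambda$ which do not lie in $\calX$ meet $\calX$ only above a set of bounded height. No condition is placed on the dimension or the degeneracy loci of $\calX$. This is an abelian counterpart of a theorem of Amoroso, Masser and Zannier, and it covers the likely intersections, on which the Zilber--Pink conjecture is silent. It follows from a height inequality of Mordell--Lang plus Bogomolov type. The main step is unconditional: a gap argument lifts points of relatively small height to the generic fiber, unless the parameter generates a field of small discriminant.
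\end{abstract}

\maketitle

\section{Introduction}

The Zilber--Pink conjecture \cite{BMZ,Zilber,Pink} concerns intersections that a dimension count predicts to be empty. For flat subgroup schemes of an abelian scheme, Barroero, Capuano, Ge and Tropeano \cite{BCGT} proved finiteness away from Gao's degeneracy locus. They also formulated a relative Mordell--Lang conjecture, which involves degenerate subvarieties, and deduced it from Pink's conjecture. Since then, OpenAI has posted a proof of Zilber--Pink for all mixed Shimura varieties, and Alp\"oge has announced another; see \cite[\S1]{DO}.

Here we consider the next case, in which the expected dimension is zero. The intersection points are then typically infinite in number, and one asks whether their height is bounded. Ge's theorem \cite{Ge} answers this outside the degeneracy locus. That locus can be the whole variety in problems of Mordell--Lang type.

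Let $S$ be a smooth curve over a number field $K$. Let $\pi:\calA\to S$ be an abelian scheme \emph{without fixed part}, meaning that its geometric generic fiber has no nonzero isotrivial abelian subvariety. Fix a finitely generated group $\Lambda\subseteq\calA(S)$. A \emph{division multisection} is an irreducible component over $\bar K$ of $[m]^{-1}(\gamma(S))$, where $m\ge1$ and $\gamma\in\Lambda$. Given a closed subset $\calX\subseteq\calA$, call $s\in S(\bar K)$ \emph{exceptional} if $\calX_s$ meets a division multisection that is not contained in $\calX$.

Our main results are conditional on Conjecture~\ref{conj:V} below.

\begin{theorem}\label{thm:bounded}
Assume Conjecture~\ref{conj:V}. For every closed subset $\calX\subseteq\calA$, the exceptional points of $S(\bar K)$ have bounded height.
\end{theorem}

For instance, let $P,Q$ be points with abscissas $2,3$ on the Legendre curve with parameter $\lambda$. The theorem bounds the height of the isolated solutions $\lambda$ of $x(mP)+x(nQ)=1$, uniformly in the nonzero rational numbers $m,n$.

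Write $\hh$ for the fiberwise N\'eron--Tate height and $h(s)$ for a Weil height on $S$. Let $|\cdot|$ be the norm on $\Lambda_\RR=\Lambda\otimes\RR$ given by the N\'eron--Tate height of the generic fiber. Say that a subvariety $\calX$ dominating $S$ is \emph{of general type over $S$} if its geometric generic fiber is irreducible, has positive dimension and has finite stabilizer. Theorem~\ref{thm:bounded} follows from an inequality.

\begin{theorem}\label{thm:ineq}
Assume Conjecture~\ref{conj:V}, and let $\calX\subseteq\calA$ be of general type over $S$. There are a dense open subset $\calU\subseteq\calX$ and $c>0$ such that
\begin{equation}\label{eq:main}
\hh\bigl(x-u(s)\bigr)\ge c\,(1+|u|^2)\,h(s)
\end{equation}
for all $u\in\Lambda_\RR$ and all $x\in\calU(\bar K)$ whose image $s=\pi(x)$ satisfies $h(s)\ge1/c$.

Without Conjecture~\ref{conj:V}, the same holds for those $(x,u)$ which also satisfy $[K(s):K]\,h(s)\ge|u|^2/c$.
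\end{theorem}

The closest earlier results are the following.
\begin{itemize}
\item When $\calX$ is the zero section, Theorem~\ref{thm:bounded} is Silverman's specialization theorem \cite{Sil83}.
\item For finitely generated groups in a torus, the analogue of Theorem~\ref{thm:bounded} is the unconditional theorem of Amoroso, Masser and Zannier \cite{AMZ}. It extends work of Beukers \cite{Beukers} on $t^n+(1-t)^n=1$.
\item The case $u=0$ of \eqref{eq:main} is the height inequality of Gao and Habegger \cite{GH}. Uniformity in $u$ is a relative version of Mordell--Lang plus Bogomolov \cite{Poonen}.
\end{itemize}

\subsection{The Diophantine input}
For a number field $k$ put $d(k)=[k:\QQ]^{-1}\log|\operatorname{disc}k|$, and write $d(x)=d(K(x))$ for an algebraic point $x$.

\begin{conj}[Vojta, weak form]\label{conj:V}
Let $V$ be a smooth projective variety over a number field $K$, let $H$ be an ample divisor, and let $\epsilon>0$. There are a proper closed subset $Z\subset V$ and a constant $C$ such that
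\[
h_{K_V}(x)\le\epsilon\,h_H(x)+C\bigl(d(x)+[K(x):K]\bigr)
\qquad\text{for all }x\in(V\setminus Z)(\bar K).
\]
\end{conj}

Compared with Vojta's conjecture for algebraic points \cite[\S5.2]{Vojta}, the coefficient of $d(x)$ is arbitrary and an error linear in the degree is allowed. Proofs of Vojta's conjecture were announced in December 2026 by Alp\"oge and by OpenAI \cite{OpenAI}. However, the conjecture is often stated with constants that depend in an unspecified way on the degree. We have not verified that these works give the uniformity required here, so we keep it as a hypothesis. \emph{We therefore fall short of an unconditional proof of Theorem~\ref{thm:bounded}.} The bounded degree form suffices in our proofs when $[K(s):K]$ is bounded.

\subsection{Proof outline}
For bounded $u$, inequality \eqref{eq:main} follows from the geometric Bogomolov conjecture. For large $u$ we may take $u=\gamma\in\Lambda$. The translate $\calX-\gamma$ has equations whose coefficients are polynomials in a parameter $T$, of degree and logarithmic height $O(|\gamma|^2)$. A counterexample gives a solution $z$ of these equations at $s$ whose height is much smaller than $|\gamma|^2h(s)$.

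We multiply each equation by a polynomial in $T$, chosen by Siegel's lemma so that the product has many long gaps. Since $z$ is small, it satisfies each block between two gaps separately. The blocks have small degree in $T$. A generic solution of them would be a point of $\calX$ close to $\gamma$, and R\'emond's inequality \cite{Remond} places such points in a fixed proper closed subset. Elimination then gives $[K(s):K]h(s)\ll|\gamma|^2$. So $K(s)$ has small discriminant, although $\calX_s$ has a point of large height over an extension of bounded degree. This contradicts Conjecture~\ref{conj:V}.

The auxiliary polynomial is in the spirit of \cite{Beukers,AMZ}, and the gap principle is Lenstra's \cite{Lenstra}.

\subsection{Applications}
In \S6 we describe the rational points on fibers of generic rank. We also bound the number of Galois orbits among those intersections of a section with $\calX$ that do not have small height.

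Section~2 collects height estimates and Section~3 treats the generic fiber. Section~4 contains the lifting argument, and Section~5 proves the two theorems.

\subsection*{Notation and conventions}
\begin{enumerate}
\item Varieties are geometrically irreducible. We shrink $S$ freely, since this discards only finitely many parameters. We assume that $S$ is affine and that $\calA\subseteq\PP^N\times S$ is embedded by a symmetric line bundle, with projectively normal fibers.
\item We fix a nonconstant regular function $T$ on $S$ and put $h(s)=h(T(s))$, the absolute logarithmic height. For $x\in\calA(\bar K)$, $h(x)$ is the height of its image in $\PP^N$. Tuples carry the affine height, and polynomials carry the projective height of their coefficients.
\item $\Omega$ is an algebraic closure of $K(S)$, hence of $\QQ(T)$. Its geometric Weil height $h_\eta$ is normalized by $h_\eta(T)=1$. We write $\calA(\Omega)$ for the points of the geometric generic fiber, and $|\xi|^2$ for the N\'eron--Tate height attached to $h_\eta$.
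\item The \emph{size} of a tuple of polynomials in $\ZZ[T]$ is the maximum of their degrees and of $\log|a|$, where $a$ runs over their nonzero coefficients.
\item Unless stated otherwise, constants implied by $\ll$ depend only on $\calA$, $\calX$, $\Lambda$ and the choices above.
\end{enumerate}

\section{Heights and discriminants}

\subsection{Specialization}
By \cite[Thms.~A and B]{Sil83} we have
\begin{equation}\label{eq:ST}
\hh(x)=h(x)+O\bigl(h(\pi(x))+1\bigr)
\end{equation}
on $\calA(\bar K)$, and
\begin{equation}\label{eq:limit}
\hh(\xi(s))/h(s)\longrightarrow|\xi|^2\qquad\text{as }h(s)\to\infty
\end{equation}
for every section $\xi$ defined over a finite cover of an open subset of $S$. Also $|\xi|^2=h_\eta(\xi)+O(1)$ on $\calA(\Omega)$. As there is no fixed part, the Lang--N\'eron theorem shows that $|\cdot|$ is a Euclidean norm on $\Lambda_\RR$.

\begin{lemma}\label{lem:Silverman}
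For all $u\in\Lambda_\RR$ and $s\in S(\bar K)$ we have $\hh(u(s))\ll|u|^2(h(s)+1)$. If $h(s)$ is large enough, then $\hh(u(s))\ge\frac12|u|^2h(s)$ for all $u$, and specialization at $s$ is injective on $\Lambda$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:ST} and \eqref{eq:limit} to the entries of the Gram matrix of a basis of $\Lambda$ modulo torsion. Torsion sections always specialize injectively.
\end{proof}

Fix generators $y_1,\dots,y_M$ of the $\QQ$-algebra $\mathcal O(S)$ which also span $K(S)$ over $\QQ(T)$.

\begin{lemma}\label{lem:size}
Every $\gamma\in\Lambda$ can be written as $(g_0:\dots:g_N)$ with $g_i=\sum_lp_{il}(T)y_l$, where the $p_{il}\in\ZZ[T]$ have size $\ll1+|\gamma|^2$.
\end{lemma}

\begin{proof}
For coprime $p_0,\dots,p_m\in\ZZ[T]$ put
\[
H(p_0:\dots:p_m)=\max_i\deg p_i+\int_{\PP^1(\mathbb C)}\log\max_i|p_i|\,d\mu,
\]
where $\mu$ is the Fubini--Study probability measure. This is the Weil height for a product formula on $\QQ(T)$. It extends to $\Omega$ with the usual properties, and on an abelian variety it is a quadratic form up to a bounded function; see \cite[\S3]{Moriwaki}. Hence $H(\gamma)\ll1+|\gamma|^2$.

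Scale one coordinate of $\gamma$ to $1$, and expand all coordinates in a $\QQ(T)$-basis chosen among the $y_l$. The coefficients are fixed linear combinations of conjugates of the coordinates, so they satisfy the same bound. Now clear denominators. The integral above is at least the logarithmic Mahler measure of each nonzero $p_i$, so a coprime tuple has size $\ll H$.
\end{proof}

\subsection{Small solutions}
In the next lemma, heights over $\QQ(T)$ are geometric. Note that the bound does not involve the height of $G$.

\begin{lemma}\label{lem:small}
Let $k$ be a number field or $\QQ(T)$. Let $F_1,\dots,F_l,G\in k[Z_1,\dots,Z_n]$ have degree at most $a$, and suppose that the $F_i$ have height at most $b$, where $a,b\ge1$. If the system
\[
F_1=\dots=F_l=0,\qquad G\ne0
\]
has a solution in $\bar k^n$, then it has one of degree at most $a^n$ over $k$ and of height at most $c(n,a)\,b$.
\end{lemma}

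\begin{proof}
We may assume that the $F_i$ are linearly independent, so that $l\le\binom{n+a}{a}$. Let $W$ be their zero set, and let $W'$ be a geometric component on which $G$ does not vanish identically. Choose $r=\dim W'$ coordinates for which the projection $W'\to\AAA^r$ is dominant.

Outside a hypersurface of $\AAA^r$ whose degree is bounded in terms of $n$ and $a$, each fiber of $W\to\AAA^r$ has an isolated point with $G\neq0$. Some integral point with coordinates bounded in terms of $n$ and $a$ avoids this hypersurface. The corresponding point is an isolated solution over $k$ of the $F_i$ and of $r$ linear equations of bounded height. B\'ezout's theorem bounds its degree. Its height is bounded by the arithmetic B\'ezout theorem or, if $k=\QQ(T)$, by B\'ezout's theorem on $\PP^n\times\PP^1$.
\end{proof}

\subsection{Discriminants}
For a number field $k$ and a tuple $z$ of algebraic numbers, the inequality of Mahler and Silverman \cite[Thm.~2]{Sil84} gives
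\begin{equation}\label{eq:disc}
d(k(z))\le d(k)+2\,[k(z):k]\,(h(z)+1).
\end{equation}
The following lemma is our only use of Conjecture~\ref{conj:V}.

\begin{lemma}\label{lem:Vojta}
Assume Conjecture~\ref{conj:V}, and let $\calX$ be of general type over $S$. There is a proper closed subset $\calZ\subset\calX$ such that
\[
\hh(x)\ll d(x)+[K(x):K]+h(\pi(x))\qquad\text{for }x\in(\calX\setminus\calZ)(\bar K).
\]
\end{lemma}

\begin{proof}
Let $\bar S$ be the smooth completion of $S$, and let $V$ be a resolution of the closure of $\calX$ in $\PP^N\times\bar S$. Let $H$ be ample on $V$, and let $F$ be the pullback of an ample divisor on $\bar S$. The generic fiber of $V\to\bar S$ is of general type by Ueno's theorem \cite[Thm.~10.9]{Ueno}. Hence $K_V-2\epsilon H+mF$ is $\QQ$-effective for some rational $\epsilon>0$ and some $m$. Outside a divisor we get $2\epsilon h_H\le h_{K_V}+mh_F+O(1)$. Apply Conjecture~\ref{conj:V} with this $\epsilon$, and use \eqref{eq:ST}.
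\end{proof}

\section{The generic fiber}

In this section $\calX$ is of general type over $S$, of relative dimension $e$. The results are unconditional.

\subsection{Translation by large sections}
Let $W\subseteq\calX\times_S\calA$ be the closed set of pairs $(x,b)$ such that $x+jb\in\calX$ for all $j\in\ZZ$. Let $\calE\subseteq\calX$ be the locus over which the proper map $W\to\calX$ has positive-dimensional fibers. Then $\calE$ is closed. In each geometric fiber of $\calX$ it is the union of the positive-dimensional cosets contained in that fiber. By Kawamata's theorem \cite{Kawamata}, $\calE\ne\calX$.

We use R\'emond's form of Vojta's inequality \cite[Thm.~1.1]{Remond} in the fibers. After shrinking $S$, it gives $\kappa>1$ with the following property. For any $s\in S(\bar K)$, there are no points $x_0,\dots,x_e\in(\calX_s\setminus\calE_s)(\bar K)$ with
\begin{equation}\label{eq:Remond}
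\begin{gathered}
\hh(x_0)\ge\kappa(h(s)+1),\qquad \hh(x_{i+1})\ge\kappa\,\hh(x_i),\\
\langle x_i,x_{i+1}\rangle\ge(1-\kappa^{-1})\sqrt{\hh(x_i)\hh(x_{i+1})}\qquad(0\le i<e).
\end{gathered}
\end{equation}
Indeed, R\'emond's ratio and angle constants depend only on dimensions and degrees. His height threshold is linear in the height of $\calX_s$, the height of the addition formulas, and a bound for $|\hh-h|$ on $\calA_s$. These three quantities are $O(h(s)+1)$; compare \cite[\S8]{DGH}.

The next lemma is a function field statement of a known type; see \cite{Liu} for related results.

\begin{lemma}\label{lem:cone}
There is $\epsilon_0>0$ such that $|\xi-\gamma|^2\ge\epsilon_0|\gamma|^2$ for all $\xi\in(\calX\setminus\calE)(\Omega)$ and all $\gamma\in\Lambda$ with $|\gamma|$ large enough.
\end{lemma}

\begin{proof}
Otherwise there are $\xi_j,\gamma_j$ with $|\gamma_j|\to\infty$ and $|\xi_j-\gamma_j|=o(|\gamma_j|)$. We may assume that $\gamma_j/|\gamma_j|$ converges in $\Lambda_\RR$. The angle between $\xi_i$ and $\xi_j$ then tends to zero as $i,j\to\infty$. After selecting and renumbering, we obtain $\xi_0,\dots,\xi_e$ with
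\[
|\xi_0|^2>\kappa,\qquad|\xi_{i+1}|^2>\kappa|\xi_i|^2,\qquad
\langle\xi_i,\xi_{i+1}\rangle>(1-\kappa^{-1})|\xi_i||\xi_{i+1}|.
\]
These points are sections over a common finite cover of an open subset of $S$, and they meet $\calE$ in finitely many fibers. By \eqref{eq:limit}, their values at a point of large height satisfy \eqref{eq:Remond}, which is impossible.
\end{proof}

\subsection{Translation by bounded sections}

\begin{lemma}\label{lem:ball}
There is $\mu>0$ with the following property. For every $R>0$ there is a dense open subset $\calU_R\subseteq\calX$ such that $\hh(x-u(s))\ge\mu h(s)$ whenever $|u|\le R$, $x\in\calU_R(\bar K)$, and $s=\pi(x)$ has large enough height in terms of $R$.
\end{lemma}

\begin{proof}
Let $X$ be the geometric generic fiber of $\calX$. Let $\Delta$ be the image of $X^{e+2}$ under the Faltings--Zhang map
\[
(x_0,\dots,x_{e+1})\longmapsto(x_1-x_0,\dots,x_{e+1}-x_0).
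\]
It contains $0$. If it were a coset, it would therefore contain $B^{e+1}$, where $B$ is the abelian variety generated by $X-X$. But $\dim B\ge e+1$, while $\dim\Delta\le e(e+2)<(e+1)^2$. So $\Delta$ is not a coset.

As there is no fixed part, the geometric Bogomolov conjecture \cite[Thm.~1.1]{GH} says that the points of $\Delta$ of sufficiently small N\'eron--Tate height are not Zariski dense. Hence there is $\mu_0>0$ such that, for every $\xi_0\in\calA(\Omega)$, the set $\{\xi\in X(\Omega):|\xi-\xi_0|^2\le\mu_0\}$ is not dense in $X$.

Fix $u\in\Lambda\otimes\QQ$. Choose a large integer $b$ such that $bu$ is the class of some $\gamma\in\Lambda$. Let $Y\subseteq\PP^N\times\bar S$ be the closure of $[b]\calX-\gamma$. Put $L=\mathcal O_{\PP^N}(1)$ and $F=T^*\mathcal O_{\PP^1}(1)$. A horizontal curve $C\subseteq Y$ corresponds to a point of $\calA(\Omega)$ with $h_\eta=(L\cdot C)/(F\cdot C)$. Thus every curve outside a proper closed subset of $Y$ has nonnegative degree for $L-\tau F$, where $\tau=b^2\mu_0-O(1)$ is an integer.

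By \cite[Thm.~0.2]{BDPP}, $L-\tau F$ is pseudo-effective, so $2L-(\tau-1)F$ is big. On a dense open subset of $\calX$ this gives
\[
2h(bx-\gamma(s))\ge(\tau-1)h(s)-O_{b,\gamma}(1).
\]
If $b$ was chosen large enough, \eqref{eq:ST} yields $\hh(x-u(s))\ge\mu_0h(s)/4$ on that subset, for all large $h(s)$.

By Lemma~\ref{lem:Silverman} and the triangle inequality, we get the lower bound $\mu_0h(s)/16$ for all $u'$ in a neighborhood of $u$ in $\Lambda_\RR$. The radius of this neighborhood does not depend on $u$, so finitely many such neighborhoods cover the ball of radius $R$.
\end{proof}

\section{Gaps and lifting}

This section is elementary and does not involve abelian schemes.

\subsection{Splitting a linear relation}

\begin{lemma}\label{lem:split}
Let $R,J$ be positive integers. There is $C=C(R,J)$ with the following property. Let $t\ge C$, and let $w\in\ZZ[T]^R$ have size at most $t$. Then there are $w_0,\dots,w_{J-1}\in\ZZ[T]^R$, of degree at most $2t/J$ and size at most $4t$, such that:
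\begin{enumerate}
\item $w$ lies in the $\QQ(T)$-span of the $w_i$;
\item if $\theta\in\Qbar$ and $m\in\Qbar^R$ satisfy
\[
h(\theta)\ge C,\qquad h(m)\le t\,h(\theta)/C,\qquad w(\theta)\cdot m=0,
\]
then $w_i(\theta)\cdot m=0$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=\lfloor2t/J\rfloor+1$ and $k=\lfloor t/(2RJ)\rfloor$. For large $t$ we have $t/(4RJ)\le k<b$ and $Jb>2t$. Divide the exponents $0,\dots,Jb-1$ into $J$ consecutive blocks of length $b$.

We seek a nonzero $q\in\ZZ[T]$ of degree at most $t$ such that the last $k$ exponents of each block do not occur in $qw$. This imposes $RJk\le t/2$ linear conditions, with integer coefficients bounded by $e^t$, on $\lfloor t\rfloor+1$ unknowns. By Siegel's lemma there is a solution with coefficients bounded by $(t+1)e^t$. Write
\[
qw=\sum_{i<J}T^{ib}w_i,\qquad\deg w_i<b-k.
\]
The degree and size bounds follow, as does (1).

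Let $\theta,m$ be as in (2). In particular $\theta\neq0$. For $0<j<J$ put
\[
\beta_j=\sum_{i<j}\theta^{(i-j)b}\,w_i(\theta)\cdot m=-\sum_{i\ge j}\theta^{(i-j)b}\,w_i(\theta)\cdot m.
\]
The first sum involves only powers of $\theta$ with exponent less than $-k$. The second involves only nonnegative powers. Use the first at places with $|\theta|_v\ge1$ and the second at the others. This gives
\[
|\beta_j|_v\le c_v\,\max\{1,|\theta|_v\}^{-k}\,\max_l|m_l|_v,
\]
where $c_v=1$ at finite places and $c_v=R(2t+1)e^{4t}\le e^{5t}$ at infinite places. If $\beta_j\ne0$, the product formula yields
\[
\frac{t}{4RJ}\,h(\theta)\le k\,h(\theta)\le5t+h(m)\le\frac{6t}{C}\,h(\theta).
\]
This is false for $C>24RJ$. So every $\beta_j$ vanishes, and (2) follows.
\end{proof}

\subsection{Lifting small solutions}

\begin{prop}\label{prop:lift}
Let $V\subseteq\AAA^n\times\AAA^r\times\AAA^1$ be a constructible set defined over $\QQ$, and let $\epsilon>0$. There is $C=C(V,\epsilon)$ with the following property. Let $t\ge C$, and let $p\in\ZZ[T]^r$ have size at most $t$. Suppose that $z\in\Qbar^n$ and $\theta\in\Qbar$ satisfy
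\[
(z,p(\theta),\theta)\in V,\qquad h(\theta)\ge C,\qquad h(z)\le t\,h(\theta)/C.
\]
Then at least one of the following holds:
\begin{enumerate}
\item $[\QQ(\theta):\QQ]\,h(\theta)\le Ct$;
\item there is $\zeta\in\Omega^n$ with $(\zeta,p,T)\in V(\Omega)$ and $h_\eta(\zeta)\le\epsilon t$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $V$ is given by finitely many equations and one inequation, with integer coefficients. Substituting $(p,T)$ gives a system
\[
F_1=\dots=F_l=0,\qquad G\ne0
\]
in $\ZZ[T][Z_1,\dots,Z_n]$. These polynomials have degree at most $a$ in $Z$ and coefficients of size at most $c_1t$, where $a$ and $c_1$ depend only on $V$.

Let $J$ be an integer to be chosen. Apply Lemma~\ref{lem:split} to the coefficient vector of each $F_i$, taking for $m$ the vector of monomials of degree at most $a$ in $z$. Since $h(m)\le a\,h(z)$, the lemma applies when $C$ is large in terms of $V$ and $J$. We obtain polynomials $F_{ij}$ that vanish at $(z,\theta)$. They have degree at most $a$ in $Z$, degree at most $2c_1t/J$ in $T$, and coefficients of size at most $4c_1t$. Their $\QQ(T)$-span contains all the $F_i$.

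Suppose first that the $F_{ij}$ have a common zero in $\Omega^n$ at which $G\ne0$. By Lemma~\ref{lem:small} there is such a zero $\zeta$ with $h_\eta(\zeta)\le2c(n,a)c_1t/J$. We fix $J$ so that this bound is at most $\epsilon t$. Then (2) holds.

Otherwise, by the Nullstellensatz, some power $G^\nu$ is a combination of the $F_{ij}$ with coefficients in $\QQ(T)[Z]$. The exponent $\nu$ and the degrees in $Z$ of these coefficients can be bounded in terms of $V$ and $J$. The coefficients thus solve a linear system of bounded dimensions whose entries have size $O_{V,J}(t)$. By Cramer's rule there is an identity
\[
q(T)\,G^\nu=\sum_{i,j}A_{ij}F_{ij},\qquad A_{ij}\in\ZZ[T][Z],
\]
where $q\in\ZZ[T]$ is nonzero of size $O_{V,J}(t)$. Evaluating at $(z,\theta)$ gives $q(\theta)=0$. Hence $[\QQ(\theta):\QQ]\,h(\theta)$ is at most the logarithmic Mahler measure of $q$, and (1) holds.
\end{proof}

\section{The height inequality and bounded height}

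\subsection{A degree bound}
The following statement is still unconditional.

\begin{prop}\label{prop:degree}
Let $\calX$ be of general type over $S$. There are $\delta_0,C_0>0$ with the following property. Let $\gamma\in\Lambda$ and $x\in(\calX\setminus\calE)(\bar K)$, and put $s=\pi(x)$. If
\[
|\gamma|\ge C_0,\qquad h(s)\ge C_0,\qquad\hh(x-\gamma(s))\le\delta_0|\gamma|^2h(s),
\]
then $[K(s):\QQ]\,h(s)\le C_0|\gamma|^2$.
\end{prop}

\begin{proof}
Put $z=x-\gamma(s)$, and choose a standard affine chart of $\PP^N$ containing $z$. View $S$ as a closed subscheme of $\AAA^M_\QQ$ by means of $y_1,\dots,y_M$.

Define $V$ as the set of tuples $\bigl((z',s'),(Y_{il}),T(s')\bigr)$, with $s'\in S$ and $z'\in\calA_{s'}$ in the chosen chart, that satisfy the following condition on $g_i=\sum_lY_{il}\,y_l(s')$. Either all the $g_i$ vanish, or the point $g=(g_0:\dots:g_N)$ lies in $\calA_{s'}$ and $z'+g\in\calX\setminus\calE$. This set is constructible over $\QQ$. It depends on the chart, but not otherwise on $x$ or $\gamma$.

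Let $p=(p_{il})$ represent $\gamma$ as in Lemma~\ref{lem:size}. For $|\gamma|\geq1$ it has size at most $t=c_0|\gamma|^2$, with $c_0$ fixed. With $\theta=T(s)$ we have $((z,s),p(\theta),\theta)\in V$. Let $C$ be the constant of Proposition~\ref{prop:lift} for $\epsilon=\epsilon_0/(2c_0)$, maximized over the charts. By \eqref{eq:ST}, the tuple $(z,s)$ has height at most
\[
\bigl(\delta_0|\gamma|^2+O(1)\bigr)h(s).
\]
So Proposition~\ref{prop:lift} applies if $\delta_0=c_0/(2C)$ and $C_0$ is large.

Suppose that its second alternative holds, with a point $(\zeta,\sigma)$. Then $\sigma$ is a $\QQ(T)$-embedding of $K(S)$ into $\Omega$. An automorphism of $\Omega$ over $\QQ(T)$ fixes $p$ and preserves $h_\eta$, so we may assume that $\sigma$ is the given embedding. Then $g=\gamma$, and $\xi=\zeta+\gamma$ lies in $(\calX\setminus\calE)(\Omega)$. Moreover
\[
|\xi-\gamma|^2\le\tfrac12\epsilon_0|\gamma|^2+O(1).
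\]
This contradicts Lemma~\ref{lem:cone} for large $|\gamma|$. So the first alternative holds. It gives the assertion, since $[K(s):\QQ(\theta)]\le[K(S):\QQ(T)]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ineq}}
Lemma~\ref{lem:ball} covers any bounded set of $u$. Every $u\in\Lambda_\RR$ lies within bounded distance of some $\gamma\in\Lambda$, and then $\hh(u(s)-\gamma(s))\ll h(s)+1$. It therefore suffices to find $\delta>0$ such that
\begin{equation}\label{eq:goal}
\hh(x-\gamma(s))>\delta|\gamma|^2h(s)
\end{equation}
on a fixed dense open subset of $\calX$, whenever $|\gamma|$ and $h(s)$ are large. The unconditional assertion now follows from Proposition~\ref{prop:degree}.

Assume Conjecture~\ref{conj:V}, and let $\calZ$ be as in Lemma~\ref{lem:Vojta}. We may take $\calZ$ to be defined over $K$. Let $0<\delta\le\delta_0$, and suppose that \eqref{eq:goal} fails for some $x\notin\calE\cup\calZ$, with $|\gamma|$ and $h(s)$ large in terms of $\delta$. The implied constants below do not depend on $\delta$. Put
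\[
k=K(s),\qquad z=x-\gamma(s),\qquad H=|\gamma|^2h(s).
\]
Proposition~\ref{prop:degree} and \eqref{eq:disc}, applied to $k=\QQ(y_1(s),\dots,y_M(s))$, give
\begin{equation}\label{eq:smallfield}
d(k)+[k:\QQ]\ll|\gamma|^2.
\end{equation}
Also $h(z)\ll\delta H$ by \eqref{eq:ST}.

The degree of $z$ over $k$ may be large, so we replace $z$ by another point. In an affine chart containing $z$, the set $(\calX_s\setminus\calZ_s)-\gamma(s)$ contains a subset
\[
\{F_1=\dots=F_l=0,\ G\ne0\}\ni z.
\]
Here the polynomials have coefficients in $k$ and degree at most $a$, with $a$ independent of $s$ and $\gamma$.

Let $I$ be the $k$-vector space of polynomials of degree at most $a$ that vanish at $z$. Then $I\otimes\bar k$ is the annihilator of the monomial vectors of the conjugates of $z$ over $k$. At most $\binom{N+a}{a}$ of these vectors are needed, and each has height at most $a\,h(z)$. The reduced echelon basis of $I\otimes\bar k$ is defined over $k$, and by Cramer's rule it has height $\ll\delta H$.

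Apply Lemma~\ref{lem:small} to this basis and to $G$. Since the $F_i$ belong to $I$, we obtain $z'\in\calA_s(\bar K)$ with
\[
x':=z'+\gamma(s)\in\calX\setminus\calZ,\qquad[k(z'):k]\ll1,\qquad h(z')\ll\delta H.
\]
As $K(x')=k(z')$, the bounds \eqref{eq:disc} and \eqref{eq:smallfield} give $d(x')+[K(x'):K]\ll|\gamma|^2+\delta H$.

On the other hand, $\hh(\gamma(s))\ge H/2$ and $\hh(z')\ll\delta H$. Hence $\hh(x')\ge H/4$ if $\delta$ is small. Lemma~\ref{lem:Vojta} now gives
\[
H\ll|\gamma|^2+\delta H+h(s),\qquad\text{that is,}\qquad1\ll\frac1{h(s)}+\delta+\frac1{|\gamma|^2}.
\]
This is impossible when $\delta$ is small and $|\gamma|$ and $h(s)$ are large. \qed

\subsection{Proof of Theorem~\ref{thm:bounded}}
Suppose that $x_j\in\calX\cap\calC_j$, where the $\calC_j\not\subseteq\calX$ are division multisections, and that $s_j=\pi(x_j)$ satisfies $h(s_j)\to\infty$. We make three reductions.

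First, replace $\calX$ by a minimal closed subset containing infinitely many $x_j$, pass to that subsequence, and enlarge $K$. Then $\calX$ is irreducible and dominates $S$. Moreover the sequence is generic: each proper closed subset of $\calX$ contains only finitely many terms.

Second, shrink $S$ and make a finite \'etale base change, after which every component of $\calX$ has geometrically irreducible generic fiber. Lift the $x_j$ and the $\calC_j$, and keep a component containing infinitely many of the lifted points.

Third, shrink $S$ so that the connected stabilizer of the generic fiber extends to an abelian subscheme $\calB$ stabilizing $\calX$. Pass to $\calA/\calB$, which again has no fixed part.

These steps preserve genericity and the condition $\calC_j\not\subseteq\calX$. After shrinking $S$ once more, $\calX$ is either a section or of general type over $S$.

Write $[m_j]\calC_j=\gamma_j(S)$ with $\gamma_j\in\Lambda$. If $\calX$ is of general type over $S$, then $u_j=\gamma_j/m_j$ satisfies $\hh(x_j-u_j(s_j))=0$. This contradicts Theorem~\ref{thm:ineq}.

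If $\calX$ is a section $Q$, then $m_jQ-\gamma_j$ vanishes at $s_j$. Lemma~\ref{lem:Silverman}, applied to $\Lambda+\ZZ Q$, gives $m_jQ=\gamma_j$ for large $j$. So $\calX$ and $\calC_j$ are components of the smooth curve $[m_j]^{-1}(\gamma_j(S))$. They have a common point, so they coincide. This is again a contradiction. \qed

\section{Applications}

We assume Conjecture~\ref{conj:V} throughout this section.

\subsection{Rational points on fibers of generic rank}

\begin{prop}
Suppose that the geometric generic fiber of $\calX$ contains no positive-dimensional coset. There is a finite union $\calC\subseteq\calX$ of division multisections such that $\calX_s(K(s))\subseteq\calC$ whenever $h(s)$ is large enough and $\calA_s(K(s))$ has the same rank as $\Lambda$.
\end{prop}

\begin{proof}
By the Mordell--Lang theorem on the generic fiber, $\calX$ contains only finitely many division multisections. Let $\calC$ be their union. For large $h(s)$ the group $\Lambda$ specializes injectively, so the rank hypothesis puts every point of $\calA_s(K(s))$ on a division multisection. Now apply Theorem~\ref{thm:bounded}.
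\end{proof}

\subsection{Galois orbits of likely intersections}

\begin{prop}
Let $\calX$ be of general type over $S$, and let $\calZ$ be as in Lemma~\ref{lem:Vojta}. Let $\gamma\in\Lambda$ be a non-torsion section not contained in $\calX$. Every $s\in S(\bar K)$ with $\gamma(s)\in\calX\setminus\calZ$ satisfies
\[
[K(s):K]\gg\hh(\gamma(s)).
\]
For $\delta>0$, those $s$ that also satisfy $\hh(\gamma(s))\ge\delta|\gamma|^2$ form $O(1/\delta)$ Galois orbits over $K$, uniformly in $\gamma$.
\end{prop}

\begin{proof}
Theorem~\ref{thm:bounded} gives $h(s)\ll1$, so $d(K(s))\ll[K(s):K]$ by \eqref{eq:disc}. The first assertion follows from Lemma~\ref{lem:Vojta}. The curve $\gamma(S)$ has degree $\ll|\gamma|^2$, so it meets $\calX$ in $\ll|\gamma|^2$ points. Each orbit in the second assertion contains $\gg\delta|\gamma|^2$ of them.
\end{proof}

\end{document}
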